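# Topological order from quantum loops and weaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the completely packed quantum loop gas on the square lattice, with weight $d=2\cos(\pi/(k+2))$ per loop, is in a gapped topological phase at every level $k\ge2$, for an open interval of local inner products. The phase is that of the string-net model built from the integer spins of $SU(2)_k$, and is non-abelian for $k\ge 3$. At the center of the interval the wavefunction is the Kauffman bracket of a woven link, and its reduced density matrices can be found exactly. The Hamiltonian has range $2k$, which is optimal to within a factor of two.

## 1 Introduction

Non-abelian anyons would allow quantum information to be stored and processed in a way that local noise cannot easily disturb [1]. String-net models [2] show that spin systems can support them, by writing the fusion rules and recoupling coefficients directly into the Hamiltonian. It is natural to ask whether this structure can instead emerge from a much simpler wavefunction.

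The best-known candidate is Freedman's loop gas [3],
$$|\Psi\rangle=\sum_{\mathcal L}d^{\,n_{\mathcal L}}|\mathcal L\rangle ,\qquad d=2\cos\theta,\qquad \theta=\frac{\pi}{k+2},\tag{1}$$
where $n_{\mathcal L}$ counts the loops in the configuration $\mathcal L$. When distinct configurations are orthogonal, this state does not work. The loops are short for $d>\sqrt2$, and the model is gapless at $d=\sqrt2$ [4].

Fendley [5] proposed keeping (1), but giving the two loop states at each site an overlap $\lambda$. The phase diagram of Fendley and Jacobsen [6], obtained from integrability and numerics, suggests topological order when $-1<\lambda<\sin\theta-\cos\theta$. The choice $\lambda=-1/d$ made in [5] turns loops into nets, and lies in this window only for $k<6$. A four-spin Hamiltonian was conjectured there to be gapped. Fendley, Isakov and Troyer [7] later studied $k=3$ by exact diagonalization. They found evidence that this Hamiltonian is gapless, and that eight-spin Jones-Wenzl terms open a gap. To my knowledge, no gap has been proved in this family for any $k\ge3$.

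In this paper I prove both the gap and the topological order for **every** $k$, on an open interval of $\lambda$ around
$$\lambda=-d/2 .$$
The lattice, the single qubit per site, the wavefunction (1) and the self-duality are those of [5].

What makes this value special is that the over-crossing and the under-crossing become an orthonormal basis. A crossing is unitary when read in either direction, so the state is an anyonic relative of dual-unitary circuits [8] and of the dual-isometric tensor networks of [9]. In those works the property is used to compute correlators. Here it is combined with the Jones-Wenzl relation to show that the boundary state of a large rectangle tends to the identity in operator norm.

The proof borrows three further ideas. Splitting a multiple of the identity off a positive operator goes back to Doeblin, and was applied to isometric tensor networks in [10]. Growing a seed one row at a time is familiar from bootstrap percolation [11]. Deducing a bulk gap from boundary states is the strategy of [12].

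Section 2 defines the model and states the theorem. The crossing basis is introduced in section 3, and the main estimate is derived in section 4. Section 5 uses it to prove the gap and identify the phase. Section 6 gives examples and the entanglement entropy, and section 7 shows that the range must grow with $k$. Two combinatorial facts are proved in an appendix.

## 2 Quantum loop models and their Hamiltonians

Each site of the square lattice has four legs, N, E, S and W. The state $|1\rangle$ joins W to N and S to E, while $|\widehat1\rangle$ joins W to S and N to E. Following [5], the inner product at each site is
$$\langle1|1\rangle=\langle\widehat1|\widehat1\rangle=1,\qquad\langle1|\widehat1\rangle=\lambda,\qquad -1<\lambda<1 .\tag{2}$$
Throughout, $k\ge2$ is a fixed integer, and $c,C$ denote positive constants depending only on $k$.

I use the following standard facts about Temperley-Lieb diagrams [13]. Take linear combinations of planar pairings, give each closed loop the value $d$, and set the Jones-Wenzl projector on $k+1$ strands to zero. The last condition is the *Jones-Wenzl relation*: the identity on $k+1$ or more strands is a combination of diagrams with fewer through-strands.

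Let $V_n$ be the resulting space for a disk with $n$ legs. Gluing one diagram to the mirror image of another defines a positive definite inner product on $V_n$. Diagrams act on consecutive legs by gluing, and the adjoint is given by reflection.

A bundle of $n$ legs decomposes into charges $j\in\{0,\dots,k\}$ with $j\equiv n \pmod 2$, where $j$ is twice the spin. The charge $j$ has quantum dimension $d_j=\sin((j+1)\theta)/\sin\theta$. Its multiplicity $m_j(n)$ is the number of $n$-step walks from $0$ to $j$ on $\{0,\dots,k\}$, and $\dim V_n=m_0(n)$. Diagonalizing the adjacency matrix of this path gives
$$m_j(n)=\kappa\, d^{\,n}d_j\left(1+O(e^{-cn})\right),\qquad \frac1\kappa=\frac{k+2}{4\sin^2\theta}=\sum_{j\ \rm even}d_j^2 .\tag{3}$$

A rectangle $R$ of $a\times b$ sites has $2a+2b$ outer legs. Write $V_R$ for their diagram space, and $\mathcal H_R$ for the Hilbert space of the qubits in $R$. A loop configuration in $R$ defines a vector $[\mathcal L]\in V_R$. Set
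$$F_R:V_R\to\mathcal H_R,\qquad F_R\,v=\sum_{\mathcal L}\langle[\mathcal L],v\rangle\,|\mathcal L\rangle ,\tag{4}$$
and let $G_R$ be the range of $F_R$. When $v$ is a pairing, $F_Rv$ is the loop gas (1) with the outer legs closed up by that pairing. Thus $G_R$ is spanned by the loop gases with all possible boundary conditions. Fixing the configuration outside a smaller rectangle $S\subset R$ shows that $G_R\subset G_S\otimes\mathcal H_{R\setminus S}$.

Let $h_S$ be the orthogonal projector onto the complement of $G_S$, and define
$$H_s=\sum_{s\times s\ {\rm squares}\ S}h_S ,\qquad H=H_{2k}.\tag{5}$$
Each term enforces the isotopy, loop-removal and Jones-Wenzl relations that fit in its square. On the torus, $H$ commutes with translation by one site. This translation exchanges the net lattice of [5] with its dual, so $H$ is quantum self-dual.

**Theorem.** *For every $k\ge2$ there are $\delta,\Delta>0$ and $L_0$ such that the following holds whenever $|\lambda+d/2|<\delta$ and $L\ge L_0$ is even, on both the $L\times L$ torus and the $L\times L$ square.*

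1. *$H$ is frustration-free, and its non-zero eigenvalues are at least $\Delta$. On the square, its ground space is spanned by the loop gases (1).*
2. *$H$ is joined to a commuting-projector Hamiltonian by a piecewise smooth path of frustration-free Hamiltonians, with range bounded independently of $L$ and gap at least $\Delta$. Up to ancillas and a finite-depth local circuit, the final ground space is that of the Levin-Wen model for the integer spins of $SU(2)_k$.*

The four-spin projectors of [5], taken with respect to (2), annihilate $G_S$ for each $2\times2$ square $S$. Adding $\varepsilon H$ to the four-spin Hamiltonian therefore gives the same ground space as $H$, with gap at least $\varepsilon\Delta$, for any $\varepsilon>0$.

The proof needs one combinatorial fact, derived in the appendix:
$$\text{the vectors }[\mathcal L]\text{ span }V_R\text{ if both sides of }R\text{ are at least }2k-1 .\tag{6}$$

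## 3 Weaves from loops

In this section and the next, $\lambda=-d/2$. Let $A=ie^{i\theta/2}$, so that $A^2+A^{-2}=-d$. The inner product (2) is then realized by
$$|1\rangle=\frac{A^{-1}|+\rangle+A|-\rangle}{\sqrt2},\qquad|\widehat1\rangle=\frac{A|+\rangle+A^{-1}|-\rangle}{\sqrt2},$$
with $|\pm\rangle$ orthonormal. The diagrams
$$T_\pm=A^{\pm1}[1]+A^{\mp1}[\widehat1]$$
are the two crossings of the Kauffman bracket [14].

A choice $\sigma$ of a sign at every site of $R$ thus gives a *weave* $T_\sigma\in V_R$, in which horizontal and vertical strands pass over and under one another. Substituting in (4) gives
$$F_R\,v=2^{-ab/2}\sum_\sigma\langle T_\sigma,v\rangle\,|\sigma\rangle .\tag{7}$$
In the orthonormal basis, each amplitude of the loop gas is therefore a constant times the Kauffman bracket of a woven link.

Read a crossing as a map from any two adjacent legs to the other two. It has the form $A^{\pm1}+A^{\mp1}e$, where $e=e^\dagger$ is the cup-cap diagram and $e^2=de$. This map is unitary, because
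$$(A^{-1}+Ae)(A+A^{-1}e)=1+(A^{-2}+A^2+d)\,e=1 .$$

Now consider one row of $a$ sites. Let $B_\sigma$ be its weave, read as a map from the $a$ bottom legs to the other $a+2$ legs. It is obtained from a unitary braid on $a+1$ strands by bending the left leg up, and from another such braid by bending the right leg up. Consequently
$$B_\sigma^\dagger B_\sigma=d,\qquad {\rm tr}_{\rm left}\,B_\sigma B_\sigma^\dagger={\rm tr}_{\rm right}\,B_\sigma B_\sigma^\dagger=1 ,\tag{8}$$
where the partial traces close up the leftmost or the rightmost strand.

## 4 Cracking the $k=6$ barrier

Define the boundary state of an $a\times b$ rectangle by
$$\rho_R=\kappa\,d^{\,a+b}F_R^\dagger F_R=\kappa\,d^{\,a+b}\;\mathbb E_\sigma\,|T_\sigma\rangle\langle T_\sigma| ,\tag{9}$$
where $\mathbb E_\sigma$ is the uniform average. I show in this section that, for every $k$,
$$\|\rho_R-1\|\le Ce^{-c\sqrt\ell}\qquad\text{when }\ \ell\le a,b\le2\ell .\tag{10}$$
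All norms of operators are operator norms.

One elementary inequality is used twice. Suppose a bilinear product $\circ$ sends pairs of positive operators to positive operators. If $x$ is Hermitian and $y\ge0$, then $-\|x\|\le x\le\|x\|$ implies
$$\|x\circ y\|\le\|x\|\,\|1\circ y\| .\tag{11}$$

### 4.1 A single row

The first step is to show that the operator
$$r_a=d\;\mathbb E_\sigma\,B_\sigma B_\sigma^\dagger$$
on $a+2$ strands satisfies
$$\eta_a\equiv\|r_a-1\|\le Ce^{-ca}.\tag{12}$$

The Jones-Wenzl relation makes $r_a$ *invertible when $a\ge k-1$*. To see this, let $z$ be the projector onto its kernel. Then $zB_\sigma=0$ for all $\sigma$. Each loop configuration of the row is a combination of weaves, so $z$ annihilates these as well.

Put $\widehat1$ on the first $i$ sites and $1$ on the rest, where $0\le i\le a$. This configuration inserts one cup at positions $i+1,i+2$, and lets the $a$ bottom legs pass through. Thus $z$ annihilates a cup in any position, and hence every diagram with fewer than $a+2$ through-strands. When $a+2\ge k+1$, the identity is a combination of such diagrams, so $z=0$.

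Rows are joined by the product
$$x*y=d^{-1}\,(1\otimes\cap\otimes1)(x\otimes y)(1\otimes\cup\otimes1),$$
which connects the last strand of $x$ to the first strand of $y$. This product preserves positivity, and $r_a*r_{a'}=r_{a+a'}$. From (8),
$$1*1=1*r_a=r_a*1=1 .$$
Choose $0<\epsilon<1$ with $r_{k-1}\ge\epsilon$. These identities give
$$r_{a+k-1}-1=(r_a-1)*(r_{k-1}-\epsilon).$$
By (11), $\eta_{a+k-1}\le(1-\epsilon)\eta_a$, which proves (12).

### 4.2 Growing a rectangle

The second step is a bound on $\rho_R$ that does not degrade with size. There are $n_0$ and $0<\mu<1$ such that
$$\mu\le\rho_R\le\mu^{-1}\tag{13}$$
whenever the shorter side $n$ of $R$ is at least $n_0$ and the longer side is at most $n^2$.

Adding a row of length $a$ acts on the boundary state by the positive map
$$\rho\ \mapsto\ d\;\mathbb E_\sigma\,B_\sigma\,\rho\,B_\sigma^\dagger .\tag{14}$$
This sends $1$ to $r_a$, acting on the outer legs of the new row. A positive lower bound on $\rho$ therefore gets multiplied by $1-\eta_a$, and an upper bound by $1+\eta_a$. The same holds on each of the four sides.

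Choose $n_0\ge2k$ so that $\eta_a\le1/2$ for all $a\ge n_0$. By (6), the boundary state of the $n_0\times n_0$ square is invertible. Grow this to an $n\times n$ square by adding rows and columns alternately, and then add at most $n^2$ rows or columns of length $n$. The bounds change by at most the factors
$$(1\pm\eta_n)^{n^2}\prod_{a\ge n_0}(1\pm\eta_a)^2 .$$
By (12) these stay bounded away from zero and infinity, so (13) follows.

### 4.3 Stacking rectangles

The last step improves (13) to (10). Stack two rectangles of width $a$, and let $g$ be the map that glues their diagram spaces along the common side. Define
$$x\circ y=(\kappa d^{\,a})^{-1}\,g\,(x\otimes y)\,g^\dagger .$$
This product preserves positivity. By (9), the product of the two boundary states is the boundary state of the union.

Suppose that $\ell\le a\le2\ell$, and that $\rho$ is the boundary state of a rectangle of width $a$ and height at most $2\ell$. Then
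$$\|1\circ\rho-1\|,\quad\|\rho\circ1-1\|,\quad\|1\circ1-1\|\ \le\ \eta\equiv Ce^{-c\ell}.\tag{15}$$
The first two bounds hold because $1\circ\rho$ and $\rho\circ1$ result from applying (14) to the identity at most $2\ell$ times.

For the third, view the lower diagrams as maps into the $a$ glued legs, and the upper diagrams as maps out of them. In the sector of charge $j$ these are ordinary matrices, whose squared norm is $d_j$ times the squared Hilbert-Schmidt norm. The map $g$ multiplies them, summing over $m_j(a)$ indices. Thus $gg^\dagger=m_j(a)/d_j$ in this sector, and (3) gives the bound.

Now take $R$ as in (10), with $\ell$ large. Cut it into horizontal slabs with heights between $\lceil\sqrt{2\ell}\,\rceil$ and twice this number. There are at least $c\sqrt\ell$ slabs, and each obeys (13). Let $1+x_i$ be the boundary state of the first $i$ slabs together, and $\rho$ that of the next one. Then
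$$x_{i+1}=x_i\circ(\rho-\mu)+\mu\big[(1+x_i)\circ1-1\circ1\big]+\big[1\circ\rho-1\big].$$
Since $\rho-\mu\ge0$, (11) and (15) give
$$\|x_{i+1}\|\le(1-\mu+2\eta)\,\|x_i\|+3\eta .$$
Iterating from $\|x_1\|\le\mu^{-1}$ proves (10).

## 5 String nets and the gap

### 5.1 The local ground states

For any $\lambda$ and any rectangle $R$ with both sides at least $2k$,
$$\ker\sum_{S\subset R}h_S=G_R ,\tag{16}$$
where the sum is over $2k\times2k$ squares. This is a statement about coefficients in the loop basis, so it does not depend on $\lambda$. I may therefore take $\lambda=-d/2$ and use weaves. The argument adapts the usual one for matrix product states [15].

Split $R$ into its bottom row, its top row, and a middle part $R_0$ with both sides at least $2k-1$. Suppose that $\psi$ satisfies the constraints $h_{R'}\psi=0$ for the two rectangles $R'$ obtained by removing one of these rows. By induction on the height and then on the width, it suffices to show that $\psi\in G_R$.

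Let $\alpha,\beta,\sigma$ be the weaves of the bottom, middle and top, and let $\widetilde B_\alpha$ attach the bottom row. By assumption there are vectors $u_\sigma$ and $v_\alpha$ with
$$\psi(\alpha,\beta,\sigma)=\langle\widetilde B_\alpha T_\beta,u_\sigma\rangle=\langle B_\sigma T_\beta,v_\alpha\rangle .$$
The $T_\beta$ span $V_{R_0}$ by (6), so $\widetilde B_\alpha^\dagger u_\sigma=B_\sigma^\dagger v_\alpha$. With $a$ the width of $R$, set
$$w=d\;r_a^{-1}\,\mathbb E_\sigma\,B_\sigma u_\sigma .$$
Operations on the top and bottom legs commute, so
$$\widetilde B_\alpha^\dagger w=d\,r_a^{-1}\,\mathbb E_\sigma B_\sigma B_\sigma^\dagger v_\alpha=v_\alpha .$$
Hence $\psi(\alpha,\beta,\sigma)=\langle\widetilde B_\alpha B_\sigma T_\beta,w\rangle$, and $\psi\in G_R$. This proves (16), and identifies the ground space on the square.

### 5.2 String nets from weaves

I need the Levin-Wen model in the following form [16]. Each site of a square lattice carries the space $\bigoplus{\rm Hom}(0,j_1\otimes j_2\otimes j_3\otimes j_4)$, here summed over even charges. The edge and plaquette projectors commute. By Theorem 2.9 of [16], the product of those inside a rectangle projects onto the orthogonal complement of the kernel of the evaluation map. With the diagram inner product on each site, this map joins lines of equal charge, with a factor $\sqrt{d_j}$ for each internal edge.

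Fix a large even $\ell\ge 2k$, and let $L\ge4\ell$ be even. Cut the lattice along horizontal and vertical lines into *cells* $u$, at least four in each direction, with even sides between $\ell$ and $2\ell$. A *block* $Y$ is a $2\times2$ group of cells. If $g_Y:\bigotimes_{u\in Y}V_u\to V_Y$ is the gluing map, then (4) gives
$$F_Y=\Big(\bigotimes_{u\in Y}F_u\Big)g_Y^\dagger .\tag{17}$$

Decomposing the four sides of a cell, of lengths $n_1,\dots,n_4$, by charge gives
$$V_u=\bigoplus_{j_1,\dots,j_4\ \rm even}{\rm Hom}(0,j_1\otimes j_2\otimes j_3\otimes j_4)\otimes\bigotimes_{i=1}^4\mathbb C^{\,m_{j_i}(n_i)} .$$
Let $M_u$ multiply each summand by $\prod_i\big(\kappa d^{\,n_i}d_{j_i}/m_{j_i}(n_i)\big)^{1/4}$. By (3), $\|M_u-1\|\le Ce^{-c\ell}$. Let $K_Y$ be the range of $(\bigotimes M_u)\,g_Y^\dagger$.

The spaces $K_Y$ are exactly the string-net constraints. Indeed, gluing along a side of length $n$ forces the two charges to agree, joins the two lines of charge $j$, and contracts the multiplicity spaces. This contraction is $\sqrt{m_j(n)}\,\langle\phi_j|$, where $\phi_j$ is a normalized maximally entangled state. The two adjacent factors $M_u$ turn $\sqrt{m_j(n)}$ into a constant times $\sqrt{d_j}$. On the outer sides of $Y$ these factors are invertible, and do not affect the kernel. Thus $K_Y$ is the Levin-Wen ground space of the block, with $\phi_j$ attached to each internal edge of charge $j$, and with the outer multiplicity spaces left free.

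To remove the states $\phi_j$, embed the multiplicity spaces of each side in one fixed register. On each edge, apply a unitary controlled by the charges that takes $\phi_j$ to a fixed product state. These unitaries commute. They turn the constraint $K_Y$ into the Levin-Wen constraint on $Y$, together with the requirement that its internal registers be in the fixed state. The Levin-Wen projectors do not change the outer charges of $Y$, so the embedded spaces are preserved.

It follows that *the projectors onto the $K_Y$ commute*. Their common range is the Levin-Wen ground space, up to ancillas and a finite-depth circuit.

### 5.3 The gap

Define $\rho_u$ for general $\lambda$ by the first expression in (9). By (6), $J_u=F_u(F_u^\dagger F_u)^{-1/2}$ is an isometry from $V_u$ into the qubits of the cell. Set
$$W_u=J_u\,\rho_u^{1/2}M_u^{-1}J_u^\dagger+(1-J_uJ_u^\dagger).$$
Then (17) becomes
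$$G_Y=\Big(\bigotimes_{u\in Y}W_uJ_u\Big)K_Y .$$
By (10), $\|W_u-1\|$ can be made as small as desired at $\lambda=-d/2$ by taking $\ell$ large. Once $\ell$ is fixed there are finitely many cell shapes, so by continuity it remains small for $|\lambda+d/2|\le\delta$.

For $0\le t\le1$, let $W_u(t)=1+t(W_u-1)$. Let $h_Y(t)$ project onto the complement of $(\bigotimes W_u(t)J_u)K_Y$, and put
$$H(t)=\sum_Yh_Y(t).$$
Then $H(0)$ is a commuting-projector Hamiltonian with the string-net ground space of section 5.2, while $H(1)=\sum_Yh_Y$. Each $H(t)$ is frustration-free, since its kernel is the image of $\ker H(0)$ under the invertible map $\bigotimes W_u(t)$.

The gap of $H(t)$ is at least $1/2$. To prove this, take two overlapping blocks, and let $E,E'$ be the ranges of their projectors at $t=0$. At general $t$ the ranges are $ZE$ and $ZE'$, where $Z$ is the product of $(W_u(t)^\dagger)^{-1}$ over the at most seven cells involved. Choose $\ell$ and $\delta$ so that $\|Z^\dagger Z-1\|\le\zeta=1/20$.

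Let $Z\xi\in ZE$ and $Z\xi'\in ZE'$ be orthogonal to the intersection $Z(E\cap E')$. Let $\xi_0,\xi_0'$ be the projections of $\xi,\xi'$ onto $E\cap E'$. Then
$$\|\xi_0\|^2=\langle\xi_0,(1-Z^\dagger Z)\xi\rangle ,$$
so $\|\xi_0\|\le\zeta\|\xi\|$, and likewise for $\xi'$. Because the projectors commute at $t=0$, $\langle\xi,\xi'\rangle=\langle\xi_0,\xi_0'\rangle$. Therefore
$$\frac{|\langle Z\xi,Z\xi'\rangle|}{\|Z\xi\|\,\|Z\xi'\|}\le\frac{\zeta+\zeta^2}{1-\zeta}<\frac1{16}.$$

If the ranges of two projectors $h,h'$ have overlap at most $q$ once their intersection is removed, then $hh'+h'h\ge-q(h+h')$ [15]. Each block overlaps at most eight others, and the projectors of disjoint blocks have a non-negative product. Summing over pairs gives
$$H(t)^2\ge\left(1-\tfrac{8}{16}\right)H(t),$$
which is the claimed gap.

It remains to compare $H(1)$ with $H$. By (16), there is a $\nu>0$ with $\sum_{S\subset Y}h_S\ge\nu\,h_Y$ for every block. The same $\nu$ works for all $L$ and all $|\lambda+d/2|\le\delta$, because there are finitely many block shapes and all the kernels have dimensions independent of $\lambda$. Each square $S$ lies in at most four blocks, so
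$$H\ge\frac\nu4\,H(1).$$
Each $S$ also lies in at least one block, so $\ker H(1)\subset\ker H$. The two kernels are thus equal.

The straight line from $H$ to $H(1)$ therefore has gap at least $\Delta=\min(1/2,\nu/8)$. Following it, and then $H(t)$ from $t=1$ to $t=0$, completes the proof of the theorem.

## 6 Examples of topological order

### 6.1 The anyons

Along a uniformly gapped smooth path of finite-range Hamiltonians, the ground spaces are related by a unitary that takes local operators to operators with tails decaying faster than any power [17]. The loop gas therefore has the topological order of the string-net model. Its anyon theory is the Drinfeld center of the integer-spin part of $SU(2)_k$, and there is one ground state on the torus for each anyon type [16, 18].

For $k=2$ the two choices $-d/2$ and $-1/d$ coincide, and the state is that of the toric code [5]. This gives a check on section 4. Directly from its definition,
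$$r_1=\sqrt2\,(e_1+e_2)-e_1e_2-e_2e_1 ,$$
where $e_i$ is the cup-cap on strands $i,i+1$. Here $1-r_1$ is precisely the three-strand Jones-Wenzl projector, so $r_a=1$ for all $a\ge1$.

For $k\ge3$ there is an anyon of dimension $d^2-1>1$, so the phase is non-abelian. For odd $k$ it is doubled $SO(3)_k$, with exactly $(k+1)^2/4$ ground states on the torus. In particular, $k=3$ gives doubled Fibonacci order with four ground states, the phase found numerically at $\lambda=-1/d$ in [7].

### 6.2 The entanglement

At $\lambda=-d/2$, let $R$ be a fixed rectangle at the center of a large square $\Lambda$. In any ground state, its reduced density matrix converges as $L\to\infty$ to
$$F_RF_R^\dagger\big/\,{\rm Tr}\,F_RF_R^\dagger .\tag{18}$$

To prove this, first take the mixed ground state proportional to $F_\Lambda F_\Lambda^\dagger$. By (7), its matrix elements are proportional to $\langle T_\sigma,T_{\sigma'}\rangle$. Since $B_\sigma^\dagger B_\sigma=d$, tracing out an outer row or column gives the same expression for the smaller rectangle. Thus (18) is exact in this mixed state.

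String-net ground states cannot be distinguished by local operators away from the boundary [19]. By the unitary of section 6.1, the same holds here up to errors that vanish as $L\to\infty$. All ground states therefore have the limit (18).

The non-zero spectrum of (18) is that of $\rho_R/{\rm Tr}\rho_R$, which by (10) is asymptotically flat. Using $\dim V_R=m_0(4\ell)$ and (3), every Rényi entropy of an $\ell\times\ell$ square equals
$$4\ell\,\ln d-\ln\frac{k+2}{4\sin^2\theta}+O\big(e^{-c\sqrt\ell}\big).$$
The subtracted constant is the logarithm of the total quantum dimension of the anyons, as expected for the topological entanglement entropy [20].

## 7 The range of the Hamiltonian

The terms of $H$ grow with $k$, and this cannot be avoided: *for $s\le k-1$ and any $\lambda$, $H_s$ has at least $L+1$ ground states on the torus.* The same is then true for any other positive terms on these squares that annihilate $G_S$. A growing degeneracy of the four-spin Hamiltonian was already noted in [5, 7].

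To prove this, order the legs of $S$ as follows. First take the left side, then the top and bottom leg of each column in turn, and finally the right side. Every initial segment of this list can be separated from the other legs by cutting at most $s+1\le k$ links. By the appendix, the pairings that occur in $S$ are therefore linearly independent in $V_S$. Hence $G_S$ contains every state whose coefficients are $d$ to the number of closed loops in $S$, times an arbitrary function of the pairing.

Now fix an isotopy class for the non-contractible loops on the torus. Sum over all configurations in this class, with weight $d$ per contractible loop. By the preceding paragraph, the result is annihilated by every $h_S$. Different classes give linearly independent states.

At least $L+1$ classes occur. Filling $p$ rows with $1$ and the others with $\widehat1$ gives loops with total winding numbers $(2p-L,\,L)$, and these differ for $p=0,\dots,L$.

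## 8 Generalizations and conclusions

The loop gas (1), with one qubit per site of the square lattice, is a gapped non-abelian topological state for every $k\ge3$. The restriction $k<6$ comes from the choice $\lambda=-1/d$, and not from the loops themselves. The point $\lambda=-d/2=-\cos\theta$ lies inside the window of [6] for all $k$, so the theorem confirms an open part of that phase diagram at every level.

Several questions remain. I have not estimated $\Delta$ or $\delta$, so the theorem does not settle the case $\lambda=-1/d$ for $k=3,4,5$. The smallest usable square has side between $k$ and $2k$. For $k=3$ the terms used here are larger than the eight-spin terms of [7], and it would be useful to reduce them.

Sections 4 and 5 rely mainly on the unitarity of crossings and on the spanning property (6). The former holds in any unitary braided category. Proving the latter for weaves labeled by other quantum groups would be the main step in extending the result to other link invariants.

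## Appendix: Which pairings fit in a rectangle

I first recall a standard basis of $V_n$. Order the legs so that every initial segment is consecutive around the disk. For a planar pairing, let $y_t$ be the number of arcs with exactly one end among the first $t$ legs. This gives a bijection between pairings and non-negative walks from $0$ to $0$: an up-step opens an arc, and a down-step closes the nearest open arc. *The pairings with all $y_t\le k$ form a basis of $V_n$.*

To see this, separate the initial segments by non-crossing chords, and draw the pairing so that it meets chord $t$ exactly $y_t$ times. If $y_t>k$, apply the Jones-Wenzl relation close to that chord. In each resulting term $y_t$ is smaller, and no other $y_{t'}$ is larger. By induction, the pairings with all $y_t\le k$ span. There are $m_0(n)=\dim V_n$ of them, so they form a basis.

To prove (6), order the legs clockwise. It suffices to realize each basis pairing by a loop configuration. The arcs of the pairing cut the disk into regions. These regions are the vertices of a tree, whose edges are the arcs. Every vertex is within distance $k$ of the region at the starting point, so the tree has diameter at most $2k$.

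Label the faces of the $a\times b$ rectangle by the points of $\{0,\dots,a\}\times\{0,\dots,b\}$, with lattice distance $|f-f'|$. Each boundary face $f$ lies between two consecutive legs, and so determines a vertex $\varphi(f)$ of the tree. These vertices satisfy
$${\rm dist}(\varphi(f),\varphi(f'))\le|f-f'|,\qquad{\rm dist}(\varphi(f),\varphi(f'))\equiv|f-f'|\pmod2 .\tag{19}$$
Walking along the boundary proves the congruence. It also proves the inequality for faces on the same or adjacent sides. For faces on opposite sides, $|f-f'|\ge2k-1$ and the tree distance is at most $2k$, so the inequality follows from the congruence.

Now extend $\varphi$ to the interior one face at a time, preserving (19). This is the usual Kirszbraun argument for trees [21]. For a new face $x$, consider the balls of radius $|x-f|$ about the vertices $\varphi(f)$ already assigned. They meet pairwise by (19). Pairwise intersecting subtrees of a tree have a common vertex, so choose one. If it has the right parity, call it $\varphi(x)$. Otherwise all the required inequalities are strict, and any of its neighbors will do.

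Adjacent faces now map to adjacent vertices, so each link of the lattice is labeled by an edge of the tree. The four faces around a site give a closed walk of length four in the tree. Two opposite faces must therefore have the same image. Choose the loop state that merges these two faces. Both arcs at the site then join links with equal labels.

The label is thus constant along each strand. Each label occurs on exactly two outer legs, namely the ends of the corresponding arc. The resulting $[\mathcal L]$ is therefore a power of $d$ times the desired pairing, which proves (6).
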